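# A short proof that the package logic for magic wands is sound and complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The package logic of Dardinier, Parthasarathy, Weeks, Müller and Summers describes how a verifier may compute a footprint of a magic wand. Its soundness and completeness were proved in Isabelle/HOL, over separation algebras with a core. We prove both in about a page, from one set identity and two short inductions. The argument uses no core, cancellativity or positivity, and it extends to the logic with footprint transformers. We also show that the printed definition of well-formedness omits a necessary condition on guards, and we determine that condition exactly.

## 1. Previous work and what is new

The main result of Dardinier et al. [1] is that their package logic is sound and complete (Theorems 1 and 2 there). Their Appendix H extends it to wands defined by monotone transformers, such as combinable wands. The paper states these results, and the proofs are in Dardinier's Isabelle/HOL development [2]. I know of no other proof.

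That development first builds a theory of separation algebras with a *core* |x|, the duplicable part of a state x. It assumes axioms for the core, positivity and a form of cancellativity.

The logic manipulates pairs (r,u), where r is what remains of a state and u is what has been assembled towards the goal B. The difficulty is that u need not satisfy B. A conjunct may have been skipped because its guard failed at r, and u does not record this. Moreover, r changes during the derivation.

As I recall it, the soundness proof in [2] relates each initial pair (r,u) to a final pair (r′,u′) and evaluates B in |r′| ⊕ (u′ ⊖ u). It maintains further invariants comparing cores, and composes these statements using the algebra of cores and differences. This description is from memory, and no proof below depends on it.

**What is new.**

1. **A simpler soundness invariant.** We record only that r ⊕ u = r ⊕ x for *some* x satisfying the conjuncts processed so far. A skipped conjunct is treated as consuming a state that r absorbs, so skipped and consumed conjuncts are handled by the same calculation. The invariant mentions one context and contains no core, order or subtraction.
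2. **One identity for both directions.** Path conditions distribute over separating conjunction. One inclusion gives the Star case of soundness, and the other gives the Star case of completeness.
3. **Fewer assumptions.** The proof works in any partial commutative monoid with largest differences. These differences are already needed to state the rules.
4. **The exact condition on guards.** Appendix E of [1] describes guards as pure assertions, but the definition of well-formedness in Appendix D does not require this. With that definition read literally, both theorems fail in a two-element algebra. Section 5 shows that our condition is the printed one together with purity, and that no weaker condition on individual guards suffices.

Several ingredients are standard. Multiplying sets of states is the usual semantics of separating conjunction [3]. Consuming an assertion while leaving a frame is familiar from symbolic execution [4, 5]. Extracting the whole footprint at the start of the completeness proof is, as I recall, also done in [2]. The proofs here are self-contained and have not been machine-checked.

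## 2. The logic and the theorem

### States

Let Σ be a partial commutative monoid with unit e. We write xy for x ⊕ y. Associativity has its usual meaning: if one of (xy)z and x(yz) is defined, then both are, and they are equal. Thus a defined product can be rearranged freely, and all its subproducts are defined. Asserting an equation between states includes asserting that both sides are defined.

Write x ≼ y if y = xz for some z. A state p is *pure* if pp = p. Some states are called *stable*. The unit is stable, and so is every defined product of stable states.

As in [1], for c ≼ r the state r ⊖ c is a largest solution y of r = cy:

- **(D1)** r = c(r ⊖ c).
- **(D2)** If r = cy, then y ≼ r ⊖ c.

We assume nothing else about Σ.

We identify predicates with subsets of Σ and write ¬X for Σ ∖ X. Put

$$XY=\{xy : x\in X,\ y\in Y,\ xy \text{ defined}\}.$$

This product is associative and commutative, has unit {e}, and distributes over unions. A set X is *upward closed*, or *intuitionistic*, if XΣ ⊆ X. It is *pure-closed* if X{p} ⊆ X for every pure p. Each of these two properties passes from X to XY and is preserved by unions.

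### Assertions

An assertion is an *atom* X ⊆ Σ, a conjunction B₁ ∗ B₂, or an implication b ⇒ B with a *guard* b ⊆ Σ. Its meaning is

$$[X]=X,\qquad [B_1*B_2]=[B_1][B_2],\qquad [b\Rightarrow B]=\neg b\cup[B].$$

A state w is a *footprint* of the wand A −∗ B if aw ∈ [B] for every a ∈ [A] such that aw is defined.

A predicate b is *admissible* if:

- **(G1)** ¬b is upward closed.
- **(G2)** For every r ∈ ¬b there is q ∈ ¬b with r = rq.

In the algebras of [1], one takes q to be the core of r (Section 5). The predicate Σ is admissible. So is the intersection of two admissible predicates, since (G1) and (G2) are preserved when the complements are united.

An assertion is *well formed* if its guards are admissible and its atoms are pure-closed. By (G1) and the closure properties above, [B] is pure-closed whenever B is well formed.

### Rules

A *witness* is a pair (r,u) with ru defined. We call r its *remainder*. A *context* Δ = (σ,S) consists of an outer state σ and a set S of witnesses. The judgement ⟨B,g,Δ⟩ ⇝ Δ′, with *path condition* g ⊆ Σ, is generated by the four rules of [1, Fig. 2].

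- **Implication.** From ⟨B, g ∩ b, Δ⟩ ⇝ Δ′ infer ⟨b ⇒ B, g, Δ⟩ ⇝ Δ′.

- **Star.** From ⟨B₁,g,Δ⟩ ⇝ Δ′ and ⟨B₂,g,Δ′⟩ ⇝ Δ″ infer ⟨B₁ ∗ B₂, g, Δ⟩ ⇝ Δ″.

- **Atom.** For each (r,u) ∈ S with r ∈ g, choose c ∈ X with c ≼ r, and replace (r,u) by (r ⊖ c, uc). Keep the other witnesses. If S′ is the resulting set, infer ⟨X,g,(σ,S)⟩ ⇝ (σ,S′).

- **Extract.** Let σ = τm with m stable, and let Sₘ = {(rm,u) : (r,u) ∈ S, rum defined}. From ⟨B,g,(τ,Sₘ)⟩ ⇝ Δ′ infer ⟨B,g,(σ,S)⟩ ⇝ Δ′.

By (D1), Atom preserves the product ru of each witness. In particular, the pairs it produces are witnesses.

**Theorem 1.** *Let A be an assertion and B a well-formed assertion. Let σ₀ ∈ Σ and I ⊆ Σ, and put Δ₀ = (σ₀, {(a,e) : a ∈ I}).*

***Soundness.*** *Suppose that [A] ⊆ I, that ⟨B,Σ,Δ₀⟩ ⇝ (σ′,S′), and that either*

*(a) [B] is upward closed, or*

*(b) every remainder in S′ is pure.*

*Then σ₀ = σ′w for some stable footprint w of A −∗ B.*

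***Completeness.*** *Suppose that I ⊆ [A] and that σ₀ = σ′w for a stable footprint w of A −∗ B. Then ⟨B,Σ,Δ₀⟩ ⇝ (σ′,S′) for some S′.*

The set I is called S_A in [1]. The completeness statement there leaves it implicit, and [1, §3.3] defines packaging with I = [A]. Both halves of Theorem 1 cover that case.

## 3. The proof

Throughout this section, the assertions B, B₁, B₂ are well formed and path conditions are admissible. These properties pass from the conclusion of each rule to its premises. Write

$$[B]_g=\neg g\cup[B]$$

for the meaning of B under the path condition g. For g = Σ this is [B].

**Lemma 2.**

$$[b\Rightarrow B]_g=[B]_{g\cap b}\qquad\text{and}\qquad [B_1*B_2]_g=[B_1]_g\,[B_2]_g .$$

*Proof.* The first identity is De Morgan's law. For the second, let N = ¬g. For any X and Y,

$$(N\cup X)(N\cup Y)=NN\cup NY\cup XN\cup XY=N\cup XY,$$

because the first three terms lie in N by (G1), and N ⊆ NN by (G2). ∎

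### Soundness

Say that a context (σ,S) *establishes* a set P ⊆ Σ if there is a stable w with σ₀ = σw such that, for every a ∈ I with aw defined,

$$aw=ru=rx\qquad\text{for some }(r,u)\in S\text{ and }x\in P. \tag{1}$$

**Lemma 3.** *If Δ establishes P and ⟨B,g,Δ⟩ ⇝ Δ′, then Δ′ establishes $P[B]_g$.*

*Proof.* We use induction on the derivation, for all P at once.

*Implication and Star.* Apply the induction hypothesis to the premise, or to the two premises in turn, and use Lemma 2.

*Atom.* Here B is an atom X. Keep the same w. Take an instance of (1), and let (r′,u′) be the witness that (r,u) becomes, so that r′u′ = ru. There is a state c ∈ ¬g ∪ X with r = r′c:

- if r ∈ g, take the chosen state and use (D1);
- if r ∉ g, then r′ = r and (G2) supplies c.

Hence aw = r′u′ = r′(xc), and $xc\in P[X]_g$.

*Extract.* By the induction hypothesis, it suffices to show that (τ,Sₘ) establishes P. We have σ₀ = τ(wm), and wm is stable. Let a ∈ I with a(wm) defined. Then aw is defined, so (1) holds. Multiplying it by m gives

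$$a(wm)=(rm)u=(rm)x.$$

In particular rum is defined, so (rm,u) ∈ Sₘ. ∎

*Proof of soundness.* The context Δ₀ establishes {e}: take w = x = e and (r,u) = (a,e). By Lemma 3, (σ′,S′) establishes [B], through some stable w with σ₀ = σ′w.

Let a ∈ [A] with aw defined. Then aw = rx, where x ∈ [B] and r is a remainder in S′. In case (a), rx ∈ [B] by upward closure. In case (b), rx ∈ [B] because r is pure and [B] is pure-closed. So w is a footprint. ∎

### Completeness

**Lemma 4.** *Let F be upward closed, and suppose that every remainder in S lies in $[B]_gF$. Then ⟨B,g,(σ,S)⟩ ⇝ (σ,S′) is derivable without Extract, for some S′ whose remainders all lie in F.*

*Proof.* We use induction on B, for all g, F and S at once.

*Implication.* Use Lemma 2 and the induction hypothesis with path condition g ∩ b.

*Star.* By Lemma 2, the remainders lie in $[B_1]_g([B_2]_gF)$. Apply the induction hypothesis to B₁ with the upward-closed set $[B_2]_gF$, and then to B₂ with F.

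*Atom.* Write each remainder as r = cy, with c ∈ ¬g ∪ X and y ∈ F.

- If r ∉ g, the rule keeps r, and y ≼ r.
- If r ∈ g, then c ∉ ¬g by (G1), so c ∈ X. Choose this c in the rule. By (D2), y ≼ r ⊖ c.

In both cases the new remainder lies above y, so it belongs to F. ∎

*Proof of completeness.* Apply Extract with m = w and τ = σ′. Every resulting remainder has the form aw with a ∈ [A], so it lies in [B] ⊆ [B]Σ. Lemma 4 with g = F = Σ supplies the premise of Extract. ∎

This proves Theorem 1.

## 4. Footprint transformers

Appendix H of [1] attaches to each a ∈ I ∪ [A] a ≼-monotone map tₐ : Σ → Σ. A state w is now a footprint if a·tₐ(w) ∈ [B] whenever a ∈ [A] and this product is defined.

The logic changes as follows.

- Witnesses carry a transformer as a label, and have the form (r,u,t).
- Contexts have the form (σ,S,w), where w is the product of the states extracted so far.
- Extracting m replaces w by wm. It replaces (r,u,t) by (rd,u,t), where d = t(wm) ⊖ t(w), and drops the witness if rud is undefined.
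- The other three rules carry w and the labels along.

We start from

$$\Delta_0=\bigl(\sigma_0,\ \{(a\,t_a(e),\,e,\,t_a): a\in I,\ a\,t_a(e)\text{ defined}\},\ e\bigr).$$

When tₐ(e) = e, as for standard and combinable wands, this is the initial context of [1]. Otherwise the factor tₐ(e) must be supplied at the start, because Extract adds only increments of tₐ.

**Theorem 5.** *Theorem 1 holds for this logic and this notion of footprint, with final context (σ′,S′,w).*

*Proof.* In the definition of "establishes", let w be the third component of the context. Replace (1) by the requirement that, for every a ∈ I with a·tₐ(w) defined,

$$a\,t_a(w)=ru=rx\qquad\text{for some }(r,u,t_a)\in S\text{ and }x\in P. \tag{2}$$

Then Δ₀ establishes {e}. The Implication, Star and Atom cases of Lemma 3 never inspect the left side of (1), so they are unchanged.

For Extract, again σ₀ = τ(wm) and wm is stable. Monotonicity and (D1) give tₐ(wm) = tₐ(w)d. If a·tₐ(wm) is defined, then so is a·tₐ(w), and multiplying (2) by d gives

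$$a\,t_a(wm)=(rd)u=(rd)x.$$

So the witness (rd,u,tₐ) is retained and satisfies (2) in the new context. Soundness follows as before, with a·tₐ(w) in place of aw.

For completeness, extract w first. Each resulting remainder is

$$a\,t_a(e)\,\bigl(t_a(w)\ominus t_a(e)\bigr)=a\,t_a(w)\in[B].$$

Lemma 4 does not use Extract, so it applies with the labels carried along. ∎

## 5. The hypotheses compared with those of [1]

Nothing above depends on this section. It checks that Theorem 1 has the full strength of the original result.

A separation algebra in [1, Appendix D] is a partial commutative monoid with stable states as in Section 2, together with a map x ↦ |x|. The following axioms are required.

- **(C1)** x = x|x|, and |x| is pure.
- **(C2)** If x = xq, then q ≼ |x|.
- **(C3)** If z = xy, then |z| = |x|·|y|.
- **(C4)** If xy is pure, then x is pure.
- **(C5)** If cx = cy and |x| = |y|, then x = y.

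### Largest differences exist

Let c ≼ r. Since |r| is pure, (C2) shows that the core of |r| equals |r|s for some s. Fix such an s.

For any solution y of r = cy, the state y|r| is also a solution, by (C1). By (C3) and purity of |y|,

$$|y|\cdot|r|=|y|\cdot|c|\cdot|y|=|r|.$$

So the core of y|r| is |y|·|r|s = |r|s, which does not depend on y. By (C5), y|r| does not depend on y either. It is therefore a solution lying above every solution. Thus every algebra of [1] satisfies the assumptions of Section 2.

### The printed definition of well-formedness is too weak

Appendix D of [1] asks that atoms be pure-closed, as we do. For a guard b, it asks only that ¬b be pure-closed.

Take Σ = {e,h} with hh undefined, both states stable, and |e| = |h| = e. This is the algebra of a single heap cell, and it satisfies (C1)–(C5). Only e is pure, so every assertion meets the printed definition. Let A = I = {h} and σ₀ = e. The only state that can be split off σ₀ is e.

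- **Soundness fails** for B = ({e} ⇒ ∅) ∗ {h}. Here [B] = {h}{h} = ∅, so e is not a footprint. Yet there is a derivation: the guard fails at h, so the first atom is skipped, and the second atom consumes h. Both (a) and (b) hold.

- **Completeness fails** for B = ({h} ⇒ ∅) ∗ {h}. Here [B] = {e}{h} = {h}, so e is a footprint. But the guard holds at h, so any derivation would have to choose an element of ∅.

The missing requirement is that guards be pure, in the sense of depending only on the core. Appendix E of [1] does call guards pure, and as I recall the formal definition in [2] includes this requirement. The examples concern the printed definition only.

### Admissibility is exactly the required condition

**Proposition 6.** *For a predicate b on a separation algebra in the sense of [1], the following are equivalent.*

1. *The set ¬b is pure-closed, and for all x we have x ∈ b if and only if |x| ∈ b.*
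2. *The predicate b is admissible.*
3. *The soundness and completeness statements of Theorem 1 hold for every B whose atoms are pure-closed and whose only guard is b.*

*Proof.* Put N = ¬b.

(1 ⇒ 2). Let x ∈ N, so that |x| ∈ N. The equation x = x|x| gives (G2). If xy is defined, then |xy| = |x|·|y| ∈ N by pure-closure, so xy ∈ N. This is (G1).

(2 ⇒ 1). By (G1), N is pure-closed, and |x| ∈ N implies x ∈ N. Conversely, if x ∈ N, then (G2) gives x = xq with q ∈ N. By (C2), q ≼ |x|, so |x| ∈ N.

(2 ⇒ 3). This is Theorem 1.

(3 ⇒ 2). For states x and z, take

$$A=I=\{x\},\qquad \sigma_0=e,\qquad B=(b\Rightarrow\emptyset)*(\{z\}\Sigma).$$

Both atoms are pure-closed, and [B] = N{z}Σ is upward closed.

If e = τm, then m is pure by (C4), so m = τmm = τm = e, and hence τ = e. Thus Extract changes nothing, and e is the only state that can be split off σ₀. A derivation therefore exists exactly when the first atom is skipped and the second can be consumed, that is, when x ∈ N ∩ {z}Σ. On the other hand, e is a footprint exactly when x ∈ [B]. Soundness and completeness together give

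$$N\cap\{z\}\Sigma=N\{z\}\Sigma\qquad\text{for every }z.$$

Taking z = e gives N = NΣ, which is (G1). Taking z ∈ N gives z ∈ {z}NΣ = {z}N, which is (G2). ∎

Theorem 1 thus covers every separation algebra and every atom allowed in [1], and every guard for which the original pair of theorems holds.
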